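\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[letterpaper]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\bn}{\mathbf n}
\newcommand{\bz}{\mathbf z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\SL}{SL}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The inverse problem for the blowup-polynomial]{The inverse problem for the blowup-polynomial:\\ recovering metric spaces, and a converse to real-stability}
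\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choudhury and Khare attached to each finite metric space $X$ a multi-affine real-stable polynomial $p_X$, its blowup-polynomial, and showed that it recovers $X$ and its isometries when $X$ is an unweighted graph. We settle the recovery problem for all finite metric spaces. A condition on nearest neighbors and betweenness, testable in polynomial time, is necessary and sufficient for $p_X$ to recover $X$. In general, the metrics sharing a blowup-polynomial form a compact contractible set. This set contains a canonical metric, whose isometries are exactly the symmetries of the polynomial.

We then prove three further results.
(a)~Up to scalars and real M\"obius changes of the variables, the blowup-polynomials are precisely the multi-affine polynomials whose Rayleigh differences are nonzero squares. This sharpens real-stability to an equivalence.
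(b)~We list all metric spaces whose homogenized blowup-polynomial is Lorentzian.
(c)~A graph $G$ is recovered from one suitable edge together with the support of $p_G$ in degrees at most three, but not always from the whole support alone.
\end{abstract}

\maketitle

\section{The blowup-polynomial and its inverse problem}

This paper studies the fibers and the image of the map that sends a finite metric space to its blowup-polynomial.

\subsection{Motivations}

Throughout, $(X,d)$ is a metric space with $k$ points, $2\le k<\infty$, and $D_X=(d(x,y))_{x,y\in X}$. We write $\Delta_a$ for the diagonal matrix with diagonal $a$, and $\one$, $J$ for the all-ones vector and matrix. Set
\[
r_x:=\min_{y\ne x}d(x,y),\qquad N(x):=\{y\in X: d(x,y)=r_x\},\qquad \D_X:=D_X+2\Delta_r .
\]
Thus $N(x)$ is the set of nearest neighbors of $x$. The \emph{blowup} $X[\bn]$ has $n_x\ge1$ copies of each point $x$. Two copies of $x$ are at distance $2r_x$, and copies of $x\ne y$ are at distance $d(x,y)$. Choudhury and Khare \cite{CK} showed that
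\begin{equation}\label{Edef}
\det D_{X[\bn]}=p_X(\bn)\prod_{x\in X}(-2r_x)^{n_x-1},
\qquad\text{where}\quad p_X(\bn):=\det(\Delta_\bn\D_X-2\Delta_r).
\end{equation}
They called $p_X$ the \emph{blowup-polynomial} of $X$, and proved the following (see also \cite{CK2}).
\begin{itemize}
\item The polynomial $p_X$ is multi-affine and \emph{real-stable}: it has no zero with all coordinates in the open upper half-plane. Its support, that is, the family of sets $I\subseteq X$ for which $\prod_{x\in I}n_x$ occurs in $p_X$, is a delta-matroid, called the \emph{blowup delta-matroid}.
\item Let $G$ be a \emph{graph metric space}, meaning a finite simple connected graph with its path metric. Then $p_G$ recovers $G$, and the symmetries of $p_G$ are the isometries of $G$. Here a \emph{symmetry} is a permutation of the variables that fixes the polynomial.
\item The homogenization of $p_G$ at $-1$ is Lorentzian if and only if $G$ is complete multipartite.
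\end{itemize}

The last two results concern graphs, where every $r_x$ equals $1$. For a general metric space the $r_x$ are unknown, and the exponential factor that records them is discarded in passing to $p_X$. To our knowledge it was not known whether $p_X$ still recovers $X$, nor which stable polynomials are blowup-polynomials. These are the questions addressed here.

\subsection{Recovering a metric space and its isometries}

Say that $p_X$ \emph{recovers} $X$ if every metric space whose blowup-polynomial equals $p_X$, after renaming the variables, is isometric to $X$. The \emph{fiber} $\F(X)\subseteq\R^{X\times X}$ is the set of all metrics on the set $X$ whose blowup-polynomial is $p_X$. A point $y$ lies \emph{between} $x$ and $z$ if the three points are distinct and $d(x,z)=d(x,y)+d(y,z)$.

\begin{definition}
A subset $S\subseteq X$ is a \emph{face} of $(X,d)$ if:
\begin{enumerate}
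\item[(F1)] for all $x\in X$, we have $x\in S$ if and only if $N(x)\cap S\neq\emptyset$;
\item[(F2)] if $y\in S$ lies between $x$ and $z$, then $x,z\in S$.
\end{enumerate}
\end{definition}

The sets $\emptyset$ and $X$ are always faces. Our first main result is that any other face obstructs recovery, and that nothing else does.

\begin{utheorem}\label{Trigid}
The following are equivalent for a finite metric space $(X,d)$.
\begin{enumerate}
\item The polynomial $p_X$ recovers $X$.
\item $\F(X)=\{d\}$.
\item The only faces of $(X,d)$ are $\emptyset$ and $X$.
\end{enumerate}
If these fail, then continuum many pairwise non-isometric spaces have blowup-polynomial $p_X$. Condition {\rm(3)} can be tested with a number of additions and comparisons polynomial in $k$.
\end{utheorem}

We next measure how much information is lost when recovery fails. Call $x,y$ \emph{mutual nearest neighbors} if $y\in N(x)$ and $x\in N(y)$. Join all such pairs by edges, and call each connected component with at least two points a \emph{core}. The function $r$ is constant on each core. A closest pair of points lies in a core, so the number of cores is between $1$ and $k/2$.

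\begin{utheorem}\label{Tfiber}
Suppose $(X,d)$ has $m$ cores.
\begin{enumerate}
\item All metrics in $\F(X)$ have the same cores. Recording the nearest-neighbor distance on any fixed $m-1$ of them maps $\F(X)$ homeomorphically onto a compact contractible subset of $\R^{m-1}$. This subset has nonempty interior if no point of $(X,d)$ lies between two others.
\item There is a metric $d^*\in\F(X)$, depending only on $p_X$, whose isometries are precisely the symmetries of $p_X$. In particular, if $p_X$ recovers $X$, then its symmetries are the isometries of $(X,d)$.
\end{enumerate}
\end{utheorem}

A graph metric space has a single core. Hence the first case of the next result contains the recovery theorem of \cite{CK}, with the competing space now allowed to be arbitrary.

\begin{corollary}\label{Cexamples}
The polynomial $p_X$ recovers $X$, and its symmetries are the isometries of $X$, in each of the following cases:
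\begin{enumerate}
\item $X$ has only one core;
\item $X$ is the vertex set of a tree with arbitrary positive edge-lengths, for instance a finite subset of $\R$;
\item $X$ is the product, with the sum metric, of two spaces with at least two points each.
\end{enumerate}
If no point of $X$ lies between two others, then $p_X$ recovers $X$ if and only if $X$ has only one core.
\end{corollary}

Thus all spaces with at most three points are recovered. With four points, both conclusions of the graph theorem can fail.

\begin{example}\label{Exfour}
Given $s\in[1,2]$, let $X=\{1,2,3,4\}$, with $d(1,2)=s$, $d(3,4)=1/s$, and the other four distances equal to $2$. These spaces are pairwise non-isometric, but $p_X$ does not depend on $s$, by Lemma~\ref{Ldata} below. For $s>1$, the permutation $(13)(24)$ is a symmetry of $p_X$ and is not an isometry.
\end{example}

\subsection{Real-stability and its converse; Lorentzian polynomials}

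We turn from the fibers to the image. Here we take $X=\{1,\dots,k\}$ and call the variables $z_1,\dots,z_k$. The \emph{Rayleigh differences} of a real multi-affine polynomial $f$ are
\[
R_{ij}(f):=\partial_if\cdot\partial_jf-f\cdot\partial_i\partial_jf,\qquad i\ne j.
\]
By a theorem of Br\"and\'en \cite[Theorem 5.6]{Branden}, a nonzero $f$ is real-stable if and only if every $R_{ij}(f)$ is non-negative on $\R^k$. The group $\SL_2(\R)^k$ acts on multi-affine polynomials, preserving real-stability, by
\[
f\ \longmapsto\ \prod_{i=1}^k(\gamma_iz_i+\delta_i)\cdot
f\left(\frac{\alpha_1z_1+\beta_1}{\gamma_1z_1+\delta_1},\dots,\frac{\alpha_kz_k+\beta_k}{\gamma_kz_k+\delta_k}\right).
\]
Its relevance to principal minors was shown by Holtz and Sturmfels \cite{HS}. Call two polynomials \emph{M\"obius equivalent} if they lie in the same orbit up to a nonzero real scalar.

\begin{utheorem}\label{Tsquare}
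The following are equivalent for a multi-affine $f\in\R[z_1,\dots,z_k]$, where $k\ge2$.
\begin{enumerate}
\item $f$ is M\"obius equivalent to the blowup-polynomial of a $k$-point metric space.
\item For all $i\ne j$, $R_{ij}(f)$ is the square of a nonzero real polynomial.
\item For every $\varepsilon>0$, $f$ is M\"obius equivalent to $p_X$ for a $k$-point space $X$ such that $\D_X$ is positive definite and all nonzero distances lie in $[1,1+\varepsilon]$.
\end{enumerate}
\end{utheorem}

The implication $(1)\Rightarrow(2)$ contains the real-stability of $p_X$, and is strictly stronger: the polynomial $z_1z_2z_3-z_1-z_2-z_3$ is real-stable but has $R_{12}=1+z_3^2$. That implication follows from a classical determinantal identity, and the substance of the theorem is the converse. The link between square Rayleigh differences and symmetric matrices is due to Kummer--Plaumann--Vinzant \cite{KPV} and Al Ahmadieh--Vinzant \cite{AV}. What we add is the passage from a symmetric matrix to a metric space.

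In the Lorentzian case we describe the image with no equivalence at all. Following \cite{CK}, put
\[
\widetilde p_X(z_0,z_1,\dots,z_k):=(-z_0)^k\,p_X(-z_1/z_0,\dots,-z_k/z_0).
\]
It was noted in \cite{CK} that $\widetilde p_X$ is Lorentzian, in the sense of Br\"and\'en--Huh \cite{BH}, exactly when $\D_X$ is positive semidefinite. The spaces with this property were identified there in the case of graphs. To list all of them, define a \emph{configuration} to be a tuple of unit vectors $v_1,\dots,v_k\in\R^k$, not necessarily distinct, with $\max_{i,j}\|v_i-v_j\|=1$. For a configuration, let $Z$ be the set of $i$ such that $\|v_i-v_j\|=1$ for some $j$, and let
\[
\pi(i,a):=\min\Big\{\prod_{h=1}^l2\langle v_{i_{h-1}},v_{i_h}\rangle\ :\ l\ge0,\ i_0=i,\ i_l=a\Big\}.
\]

\begin{utheorem}\label{Tlorentz}
Let $X=\{1,\dots,k\}$.
\begin{enumerate}
\item For every configuration and every $t\in(0,\infty)^Z$, the formula
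\[
d(i,j):=2s_is_j\langle v_i,v_j\rangle\quad(i\ne j),\qquad\text{where}\quad s_i:=\min_{a\in Z}t_a\,\pi(i,a),
\]
defines a metric for which $\widetilde p_X$ is Lorentzian. Every metric for which $\widetilde p_X$ is Lorentzian has this form.
\item The Lorentzian polynomials of the form $\widetilde p_X$ are precisely the positive multiples of $\det(z_0\Id+\sum_iz_iv_iv_i^T)$, as $(v_i)$ ranges over all configurations.
\item The blowup delta-matroids of these spaces are precisely the families of independent sets of the loopless real-representable matroids on $X$ of rank at least two.
\end{enumerate}
\end{utheorem}

For a graph, the proof gives $\langle v_i,v_j\rangle=d(i,j)/2\in\{1/2,1\}$ when $i\neq j$. The $v_i$ are then the vertices of a regular simplex, with repetitions, and one gets back the complete multipartite graphs.

\subsection{Graph metric spaces: recovery from the delta-matroid}

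Our last result strengthens the recovery theorem in its original setting, by discarding the values of the coefficients. Given graph metric spaces $G,H$ on the same vertex set, say that $H$ \emph{imitates} $G$ if $p_H$ and $p_G$ contain the same monomials of degree at most three.

\begin{utheorem}\label{Tsupport}
Every graph metric space $G$ has an edge $e$ such that $G$ is the only graph that imitates $G$ and contains $e$. More precisely, if $H$ imitates $G$, then $H=G$ in each of the following cases:
\begin{enumerate}
\item $H$ contains the first edge of some shortest path of length three in $G$;
\item $G$ has radius at most two;
\item $G$ has an edge $xy$ such that $y$ is adjacent to every vertex at distance two from $x$, as happens if $x$ is a pendant vertex.
\end{enumerate}
However, the Heawood graph and its bipartite complement are non-isomorphic and have the same blowup delta-matroid.
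\end{utheorem}

So the edge cannot be dispensed with, even if all monomials are known. Nor can degree three be lowered to two: the cycle $C_4$ contains every edge of the path $P_4$, and their blowup-polynomials have the same monomials of degree at most two.

\subsection*{Organization of the paper}

Section~\ref{Salg} translates the inverse problem into a system of equations and inequalities whose solution set is closed under coordinatewise maxima. Section~\ref{Smetric} uses this to prove Theorems~\ref{Trigid} and~\ref{Tfiber}, and Section~\ref{Sstable} to prove Theorems~\ref{Tsquare} and~\ref{Tlorentz}. Section~\ref{Sgraphs}, which can be read independently, proves Theorem~\ref{Tsupport}.

\section{Algebraic results: the metrics with a given blowup-polynomial}\label{Salg}

Call a matrix $C=(c_{xy})\in\R^{X\times X}$ \emph{normalized} if it is symmetric, with positive entries and unit diagonal. As in \cite{CK}, a metric space yields the normalized matrix
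\[
\C_X:=(2\Delta_r)^{-1/2}\,\D_X\,(2\Delta_r)^{-1/2},\qquad
(\C_X)_{xy}=\frac{d(x,y)}{2\sqrt{r_xr_y}}\quad(x\ne y),
\]
and \eqref{Edef} becomes
\begin{equation}\label{Enormal}
p_X(\bn)=\prod_{x\in X}(-2r_x)\cdot\det(\Id-\Delta_\bn\C_X).
\end{equation}

\begin{lemma}\label{Ldata}
Two metrics on $X$ have the same blowup-polynomial if and only if they have the same matrix $\C_X=(c_{xy})$ and the same product $\prod_xr_x$. Moreover, $c_{xy}\ge1/2$, with equality if and only if $x,y$ are mutual nearest neighbors.
\end{lemma}

\begin{proof}
By \eqref{Enormal}, these data determine $p_X$. Conversely, $p_X(\mathbf0)$ determines $\prod_xr_x$. For $x\ne y$, the coefficient of $n_xn_y$ is $p_X(\mathbf0)(1-c_{xy}^2)$, which determines $c_{xy}>0$. The last assertion holds because $d(x,y)\ge\max(r_x,r_y)$ for $x\neq y$.
\end{proof}

The task is therefore to find the $r_x$ from $\C_X$. We use the unknowns $u_x=r_x^{-1/2}$, in which the triangle inequalities become linear.

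\begin{definition}
For a normalized matrix $C$, let $\Gamma(C)$ be the set of $u\in(0,\infty)^X$ such that
\begin{align}
u_x&=\max_{y\ne x}\frac{u_y}{2c_{xy}}&&\text{for all }x\in X,\label{EN}\\
c_{xz}u_y&\le c_{yz}u_x+c_{xy}u_z&&\text{for all distinct }x,y,z\in X.\label{ET}
\end{align}
For $u\in(0,\infty)^X$, put $d_u(x,y):=2c_{xy}/(u_xu_y)$ if $x\ne y$, and $d_u(x,x):=0$.
\end{definition}

Write $u\vee v$ for the coordinatewise maximum of two vectors.

\begin{proposition}\label{Pcone}
Let $C$ be a normalized matrix.
\begin{enumerate}
\item The map $u\mapsto d_u$ is a homeomorphism from $\Gamma(C)$ onto the set of metrics on $X$ with $\C_X=C$. Its inverse is given by $u_x=r_x^{-1/2}$.
\item The set $\Gamma(C)$ is closed under $\vee$ and under multiplication by positive scalars.
\item For $\kappa>0$, the sets $\{u\in\Gamma(C):\prod_xu_x=\kappa\}$ and $\{u\in\Gamma(C):\max_xu_x=\kappa\}$ are compact.
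\item If all entries of $C$ are at most $1$, then \eqref{EN} implies \eqref{ET}.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Equation \eqref{EN} says that $\min_{y\ne x}d_u(x,y)=u_x^{-2}$. Multiplying \eqref{ET} by $2/(u_xu_yu_z)$ turns it into $d_u(x,z)\le d_u(y,z)+d_u(x,y)$. So if $u\in\Gamma(C)$, then $d_u$ is a metric with $r_x=u_x^{-2}$, and hence with $\C_X=C$. Conversely, if a metric $d$ has $\C_X=C$ and $u_x:=r_x^{-1/2}$, then $d=d_u$, and the same two observations give $u\in\Gamma(C)$. Both maps are continuous.

(2) Both conditions are homogeneous. Let $u,v\in\Gamma(C)$ and $w=u\vee v$. Then $w$ satisfies \eqref{EN}, since maxima commute. Given $x,y,z$, assume by symmetry that $w_y=u_y$. Then
\[
c_{xz}w_y=c_{xz}u_y\le c_{yz}u_x+c_{xy}u_z\le c_{yz}w_x+c_{xy}w_z.
\]

(3) By \eqref{EN}, we have $u_y/u_x\le2c_{xy}$. Hence each of the two sets is a closed subset of a compact box in $(0,\infty)^X$.

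(4) If \eqref{EN} holds and $x,y,z$ are distinct, then
\[
d_u(x,z)\le\frac2{u_xu_z}\le u_x^{-2}+u_z^{-2}\le d_u(x,y)+d_u(y,z).\qedhere
\]
\end{proof}

In particular, the blowup-polynomials of metrics on $X$ are exactly the positive multiples of $\det(\Delta_\bn C-\Id)$, where $C$ is normalized and $\Gamma(C)\ne\emptyset$.

Equation \eqref{EN} is an eigenvector equation in max-times algebra. The next lemma is a special case of the standard description of such eigenvectors (see \cite[Chapter 4]{Butkovic}), and we include its short proof.

\begin{lemma}\label{Leigen}
Let $C$ be a normalized matrix with least entry $1/2$. Let $Z$ be the set of $x$ such that $c_{xy}=1/2$ for some $y$. Let $\pi(x,a)$ be the minimum of $\prod_{h=1}^l2c_{x_{h-1}x_h}$ over all sequences $x=x_0,\dots,x_l=a$ with $l\ge0$.
\begin{enumerate}
\item If $u,v$ are positive solutions of \eqref{EN} and $u\le v$ on $Z$, then $u\le v$ on $X$.
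\item The positive solutions of \eqref{EN} are precisely the vectors
\[
u_x=\max_{a\in Z}\frac1{t_a\,\pi(x,a)},\qquad t\in(0,\infty)^Z.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If not, choose $x$ with $u_x>v_x$ and with $u_x$ as large as possible. Then $x\notin Z$. Choose $y\ne x$ with $u_y=2c_{xy}u_x$. Since $2c_{xy}>1$, we have $u_y>u_x$, and so $u_y\le v_y$. But then $v_x\ge v_y/(2c_{xy})\ge u_x$, a contradiction.

(2) All factors $2c_{xy}$ are at least $1$. So the minimum defining $\pi$ is attained, and $\pi(a,a)=1$. For $a\in Z$ and every $x$, we have
\[
\pi(x,a)=\min_{y\ne x}2c_{xy}\,\pi(y,a).
\]
For $x\ne a$ this follows by splitting off the first step of a sequence. For $x=a$, a point $y$ with $c_{ay}=1/2$ shows that the right side is $1$. Thus $1/\pi(\cdot,a)$ solves \eqref{EN}, and hence so does each of the displayed vectors.

Conversely, let $u$ be a positive solution, and put $v_x:=\max_{a\in Z}u_a/\pi(x,a)$. Iterating the inequality $u_x\ge u_y/(2c_{xy})$ gives $u\ge v$. Also $u\le v$ on $Z$, so $u=v$ by (1).
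\end{proof}

\section{Metric geometry: faces, cores, and symmetries}\label{Smetric}

Fix $(X,d)$ and substitute $u_x=w_xr_x^{-1/2}$. This identifies $\Gamma(\C_X)$ with the set $W$ of all $w\in(0,\infty)^X$ satisfying
\begin{align}
w_x&=\max_{y\ne x}\frac{r_x}{d(x,y)}\,w_y&&\text{for all }x,\label{ENw}\\
d(x,z)\,w_y&\le d(y,z)\,w_x+d(x,y)\,w_z&&\text{for all distinct }x,y,z.\label{ETw}
\end{align}
The set $W$ contains $\one$, and is closed under $\vee$ and positive scalars. Write $\widehat w$ for the positive multiple of $w$ whose coordinates have product $1$, and let $\widehat W:=\{\widehat w:w\in W\}$. By Lemma~\ref{Ldata} and Proposition~\ref{Pcone}, $\widehat W$ is compact and
\begin{equation}\label{Efiber}
\widehat W\longrightarrow\F(X),\qquad w\longmapsto\left(\frac{d(x,y)}{w_xw_y}\right)_{x,y\in X}
\end{equation}
is a homeomorphism. Rescalings of this form are familiar from discrete conformal geometry; see \cite{BPS}.

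Near $\one$ the conditions simplify. Fix $\varepsilon>0$ so small that $(1+\varepsilon)r_x\le d(x,y)$ whenever $d(x,y)>r_x$, and that $(1+\varepsilon)d(x,z)\le d(x,y)+d(y,z)$ whenever $d(x,z)<d(x,y)+d(y,z)$.

\begin{lemma}\label{Llocal}
Suppose $w\in[1,1+\varepsilon]^X$ satisfies $w_x=\max_{y\in N(x)}w_y$ for all $x$, and satisfies \eqref{ETw} whenever $y$ lies between $x$ and $z$. Then $w\in W$.
\end{lemma}

\begin{proof}
In \eqref{ENw}, the terms with $y\notin N(x)$ are at most $1$, while those with $y\in N(x)$ equal $w_y\ge1$. So \eqref{ENw} holds. If $y$ does not lie between $x$ and $z$, then the left side of \eqref{ETw} is at most $d(x,y)+d(y,z)$, and the right side is at least this.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Trigid}]
The implication $(2)\Rightarrow(1)$ is immediate.

Assume (3). Let $w\in W$, let $\mu:=\max_xw_x$, and let $S:=\{x:w_x=\mu\}$. Every term on the right of \eqref{ENw} is at most $\mu$, with equality exactly when $y\in N(x)\cap S$. This proves (F1). If $y\in S$ lies between $x$ and $z$, then \eqref{ETw} bounds $w_y=\mu$ above by a convex combination of $w_x,w_z$ with positive weights. Hence $x,z\in S$, which proves (F2). So $S$ is a nonempty face, and $S=X$. Thus $\widehat W=\{\one\}$, and (2) follows from \eqref{Efiber}.

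Now suppose $S\ne\emptyset,X$ is a face. For $0\le t\le\varepsilon$, let $w^t$ equal $1+t$ on $S$ and $1$ elsewhere. By (F1), $w^t_x=\max_{y\in N(x)}w^t_y$. Let $y$ lie between $x$ and $z$. If $y\in S$, then \eqref{ETw} is an equality by (F2). If $y\notin S$, then it holds because $w^t_y=1\le w^t_x,w^t_z$. So $w^t\in W$ by Lemma~\ref{Llocal}. No two of the vectors $w^t$ are proportional, so \eqref{Efiber} yields continuum many metrics in $\F(X)$. An isometry class contains at most $k!$ of them. This proves $(1)\Rightarrow(3)$, together with the assertion about non-isometric spaces.

Finally we test (3). Fix $x_0\in X$, start with $S=X\setminus\{x_0\}$, and repeatedly delete from $S$ a point $y$ for which one of the following holds:
\begin{itemize}
\item $N(y)\cap S=\emptyset$;
\item $y\in N(x)$ for some $x\notin S$;
\item $y$ lies between two points that are not both in $S$.
\end{itemize}
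A face contained in $S$ cannot contain such a point. When no deletion is possible, $S$ is a face. So after fewer than $k$ deletions we reach the largest face that avoids $x_0$, and (3) holds if and only if this face is empty for every $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tfiber}]
(1) Put $C=\C_X$. By Lemma~\ref{Ldata}, the cores are determined by $C$, hence by $p_X$. Their union is the set $Z$ of Lemma~\ref{Leigen}.

Suppose $d_u,d_v\in\F(X)$, with $u,v\in\Gamma(C)$, have the same nearest-neighbor distances on $m-1$ of the cores. Then $u=v$ on those cores, and both vectors are constant on the remaining one. So we may assume $u\le v$ on $Z$, and then $u\le v$ by Lemma~\ref{Leigen}(1). As $\prod_xu_x=\prod_xv_x$, we get $u=v$. The map $\F(X)\to\R^{m-1}$ in the statement is therefore a continuous injection of a compact space, and so a homeomorphism onto its image.

The map
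\[
\widehat W\times[0,1]\longrightarrow\widehat W,\qquad(w,t)\longmapsto\widehat{h_t(w)},\quad\text{where } h_t(w):=\big((1-t)w\big)\vee(t\one),
\]
is a homotopy from the identity to a constant. Hence $\F(X)$ is contractible. (In logarithmic coordinates this is an instance of the contractibility of tropically convex sets \cite{DS}.)

Now suppose no point lies between two others. Number the cores $K_1,\dots,K_m$ so that their $r$-values are non-decreasing. Draw an arc $x\to y$ whenever $y\in N(x)$. Along an arc we have $r_y\le r_x$, with equality exactly when $x,y$ are mutual nearest neighbors. Every directed cycle thus lies in a core, so some core can be reached from each point. Also, a directed path from $K_j$ to a different core $K_i$ uses an arc on which $r$ strictly decreases, so $i<j$.

Let $i(x)$ be the largest index of a core that can be reached from $x$. By the above, $i(x)=j$ on $K_j$. Since each point of a core has an arc into that core, we also have $i(x)=\max_{y\in N(x)}i(y)$ for all $x$. Given $1=t_1<t_2<\dots<t_m<1+\varepsilon$, the vector $w_x:=t_{i(x)}$ therefore lies in $W$, by Lemma~\ref{Llocal}. Distinct tuples give non-proportional vectors. We obtain a continuous injection from a nonempty open subset of $\R^{m-1}$ into $\F(X)$, and hence into $\R^{m-1}$. Its image is open by invariance of domain.

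(2) The set $\Gamma_1:=\{u\in\Gamma(C):\max_xu_x=1\}$ is nonempty, compact, and closed under $\vee$. For each $x$, choose an element of $\Gamma_1$ with largest $x$-coordinate. The maximum $u^*$ of these $k$ vectors is the greatest element of $\Gamma_1$. Let $d^*$ be the unique positive multiple of $d_{u^*}$ that lies in $\F(X)$. It depends only on $p_X$.

Let $\sigma$ be a symmetry of $p_X$. Comparing quadratic coefficients gives $c_{\sigma x,\sigma y}=c_{xy}$ for all $x,y$. Thus $u\mapsto u\circ\sigma$ is an order-preserving bijection of $\Gamma_1$, and so it fixes $u^*$. Hence $\sigma$ is an isometry of $d^*$. Conversely, an isometry of $d^*$ is a symmetry of the blowup-polynomial of $d^*$, which is $p_X$. Finally, if $p_X$ recovers $X$, then $d^*=d$ by Theorem~\ref{Trigid}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cexamples}]
By Theorem~\ref{Tfiber}(2), only recovery needs proof. Case (1) and the final assertion follow from Theorems~\ref{Trigid} and~\ref{Tfiber}(1). In the other two cases, we show that a nonempty face $S$ equals $X$.

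For a tree we may assume $k\ge3$. By (F1), $S$ contains a point and one of its nearest neighbors. These are adjacent in the tree, so one of them, say $y$, is not a leaf. Given $x\ne y$, choose $z$ in a component of the tree minus $y$ that does not contain $x$. Then $y$ lies between $x$ and $z$, so $x\in S$.

In a product, $(x,y)$ lies between $(x',y)$ and $(x,y')$ whenever $x'\ne x$ and $y'\ne y$. So $S$ is closed under changing either coordinate, and $S=X$.
\end{proof}

\section{Real-stability: the polynomials that arise}\label{Sstable}

For a real symmetric $k\times k$ matrix $A$, write $f_A(\bz):=\det(\Delta_\bz+A)$. We use the following result, in its special case over $\R$.

\begin{theorem}[{Al Ahmadieh--Vinzant \cite[Theorem 3.5]{AV}; see also \cite{KPV}}]\label{TAV}
Let $f\in\R[z_1,\dots,z_k]$ be multi-affine, with coefficient $1$ on $z_1\cdots z_k$. Then $f=f_A$ for a real symmetric matrix $A$ if and only if every $R_{ij}(f)$ is a square in $\R[z_1,\dots,z_k]$.
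\end{theorem}

Write $\sim$ for M\"obius equivalence. The identity
\begin{equation}\label{Einvert}
z_1\cdots z_k\,f_A(-1/z_1,\dots,-1/z_k)=\det(\Delta_\bz A-\Id),
\end{equation}
together with \eqref{Enormal}, shows that $p_X\sim f_{\C_X}$.

\begin{lemma}\label{Lmoves}
The M\"obius equivalence class of $f_A$ is unchanged if $A$ is replaced by $A+\Delta$ with $\Delta$ real diagonal, by $\Delta A\Delta$ with $\Delta$ real diagonal and invertible, or by $-A^{-1}$ when $A$ is invertible.
\end{lemma}

\begin{proof}
The first operation translates the variables. The second multiplies the polynomial and each variable by positive scalars. For the third, the right side of \eqref{Einvert} equals $\det(A)\,f_{-A^{-1}}(\bz)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tsquare}]
Condition (2) is invariant under $\sim$; compare \cite[Section 2]{AV}. Indeed, write $f=a+bz_i+cz_j+ez_iz_j$ with $a,b,c,e$ free of $z_i,z_j$. Then $R_{ij}(f)=bc-ae$ is, up to sign, the determinant of a bilinear form, so it is unchanged by the copies of $\SL_2(\R)$ acting on $z_i$ and $z_j$. If $R_{ij}(f)=h^2$, then $h$ is multi-affine, and an element $g$ acting on the other variables sends $R_{ij}(f)$ to $(g\cdot h)^2$. Scaling $f$ multiplies $R_{ij}(f)$ by a square.

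Clearly $(3)\Rightarrow(1)$. For $(1)\Rightarrow(2)$ we may take $f=f_C$ with $C=\C_X$. By the Desnanot--Jacobi identity, $R_{ij}(f_C)$ is the square of the $(i,j)$ entry of $\adj(\Delta_\bz+C)$. That entry is nonzero, since the monomial $\prod_{l\ne i,j}z_l$ occurs in it with coefficient $-c_{ij}$.

We prove $(2)\Rightarrow(3)$ in three steps.

\emph{Step 1: a matrix with a nowhere-zero null vector.}
As $f\ne0$, there is $\xi\in\R^k$ with $f(\xi)\ne0$. The substitutions $z_i\mapsto\xi_i-1/z_i$ give an equivalent polynomial with coefficient $f(\xi)$ on $z_1\cdots z_k$. By Theorem~\ref{TAV}, we may thus assume $f=f_A$.

The polynomials $\partial_1f$ and $R_{1j}(f)$, $j\ge2$, are nonzero and do not involve $z_1$. Choose real $\lambda_2,\dots,\lambda_k$ at which none of them vanishes, and then solve $f(\lambda)=0$ for $\lambda_1$. At $\lambda$ we have $\partial_1f\cdot\partial_jf=R_{1j}(f)\ne0$. Hence $B:=A+\Delta_\lambda$ is singular, while all diagonal entries $\partial_jf(\lambda)$ of $\adj B$ are nonzero. So $\ker B$ is spanned by a unit vector $v$, the matrix $\adj B$ is a multiple of $vv^T$, and no coordinate of $v$ is zero.

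\emph{Step 2: approaching the equilateral space.}
By the spectral theorem, $-\eta(B-\eta\Id)^{-1}\to vv^T$ as $\eta\to0^+$. Therefore
\[
M_\eta:=-\eta\,\Delta_v^{-1}(B-\eta\Id)^{-1}\Delta_v^{-1}\ \longrightarrow\ J.
\]
For small $\eta>0$, form $C_\eta$ by dividing $M_\eta$ by twice its least off-diagonal entry, and then resetting the diagonal entries to $1$. By Lemma~\ref{Lmoves}, $f\sim f_{C_\eta}$. The matrix $C_\eta$ is normalized, its least entry is exactly $1/2$, and $C_\eta\to(\Id+J)/2$.

\emph{Step 3: the metric.}
Given $\varepsilon>0$, put $\theta:=(1+\varepsilon)^{1/3}$. Fix $\eta$ so small that $C:=C_\eta$ is positive definite, with off-diagonal entries at most $\min(1,\theta/2)$. By Lemma~\ref{Leigen}(2) and Proposition~\ref{Pcone}(4), there is $u\in\Gamma(C)$, and we scale it so that $\max_iu_i=1$. By \eqref{EN}, every $u_i$ lies in $[1/\theta,1]$. So the nonzero distances of the metric $d_u$ lie in $[1,\theta^3]$. For this metric $\C_X=C$. Hence $\D_X$ is positive definite and $p_X\sim f_C\sim f$.
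\end{proof}

The next proof needs only two facts about Lorentzian polynomials. Their coefficients are non-negative, and every homogeneous real-stable polynomial with non-negative coefficients is Lorentzian \cite[Proposition 2.2]{BH}.

\begin{proof}[Proof of Theorem~\ref{Tlorentz}]
We first recall the argument of \cite{CK} that $\widetilde p_X$ is Lorentzian if and only if $\C_X$ is positive semidefinite. By \eqref{Enormal},
\[
\widetilde p_X=\prod_i(2r_i)\cdot\det(z_0\Id+\Delta_\bz\C_X).
\]
Its coefficients are the principal minors of $\C_X$, times a positive constant. They are non-negative exactly when $\C_X$ is positive semidefinite. In that case write $\C_X=V^TV$, where $V$ has columns $v_1,\dots,v_k\in\R^k$. Then
\begin{equation}\label{Egram}
\widetilde p_X=\prod_i(2r_i)\cdot\det\Big(z_0\Id+\sum_iz_iv_iv_i^T\Big).
\end{equation}
When all variables lie in the upper half-plane, this matrix has positive definite imaginary part and is invertible. So $\widetilde p_X$ is real-stable, and hence Lorentzian.

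For unit vectors, $\|v_i-v_j\|^2=2-2\langle v_i,v_j\rangle$. Thus the Gram matrices of configurations are exactly the positive semidefinite normalized matrices with least entry $1/2$. By Lemma~\ref{Ldata}, $\widetilde p_X$ is therefore Lorentzian if and only if $\C_X$ is the Gram matrix $C$ of a configuration.

Such a matrix has all entries at most $1$. By Proposition~\ref{Pcone}(4) and Lemma~\ref{Leigen}(2), $\Gamma(C)$ consists exactly of the vectors $(1/s_i)_i$ with $s$ as in the statement. Now Proposition~\ref{Pcone}(1) gives (1). Part (2) follows from (1) and \eqref{Egram}, since rescaling the metric multiplies $\widetilde p_X$ by an arbitrary positive constant.

For (3), a principal minor of a Gram matrix is nonzero exactly when the corresponding vectors are independent. So the blowup delta-matroid is the family of independent sets of $(v_i)$. This matroid has no loops, and has rank at least two because two of the vectors make an angle of $\pi/3$.

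Conversely, represent a loopless matroid of rank at least two by nonzero vectors in $\R^k$. After rescaling the vectors and changing basis, we may take them to be $(1,a_i)$, with $a_1=0$ and some $a_j\ne0$. For every $\tau>0$, the unit vectors
\[
v_i(\tau):=\frac{(1,\tau a_i)}{\|(1,\tau a_i)\|}
\]
represent the same matroid. Their diameter is continuous in $\tau$ and tends to $0$ as $\tau\to0$, while $\|v_1(\tau)-v_j(\tau)\|\to\sqrt2$ as $\tau\to\infty$. So they form a configuration for some $\tau$, and (1) applies.
\end{proof}

\section{Combinatorics: graphs and the supports of their blowup-polynomials}\label{Sgraphs}

For a graph metric space $G$ on a vertex set $V$, we have $\D_G=D_G+2\Id$. By \eqref{Edef}, the coefficient of $\prod_{x\in I}n_x$ in $p_G$ is $(-2)^{|V|-|I|}\det(\D_G)_{I\times I}$. For $I=\{x,y\}$ this minor is $4-d_G(x,y)^2$. For $I=\{x,y,z\}$ with $d_G(x,y)=2$, it is $-2\big(d_G(x,z)-d_G(y,z)\big)^2$. Consequently, if $H$ imitates $G$, then:
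\begin{enumerate}
\item[(I1)] $G$ and $H$ have the same pairs of vertices at distance two;
\item[(I2)] a vertex is equidistant from such a pair in $G$ if and only if it is so in $H$.
\end{enumerate}

A \emph{module} of a graph is a set $M$ of vertices such that each vertex outside $M$ is adjacent to all of $M$ or to none of it. The next lemma propagates edges along induced three-vertex paths, an idea that goes back to Gallai's work on transitive orientations \cite{Gallai}. Let $G\cap H$ be the graph on $V$ formed by the common edges.

\begin{lemma}\label{Lmodule}
Suppose $H$ imitates $G$. Then the vertex set of each component of $G\cap H$ is a module of both $G$ and $H$. If $G\cap H$ is connected, then $G=H$.
\end{lemma}

\begin{proof}
We begin with an observation.
\begin{quote}
$(*)$ If $xy$ is a common edge, and $z\ne y$ is adjacent in $G$ to $x$ but not to $y$, then $xz$ is a common edge.
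\end{quote}
Indeed, $d_G(y,z)=2$ and $x$ is equidistant from $y,z$ in $G$. So $d_H(x,z)=d_H(x,y)=1$ by (I2).

Let $M$ be a component, and suppose $z\notin M$ is adjacent in $G$ to some but not all of $M$. Then $z$ is adjacent to exactly one end of some common edge in $M$, and $(*)$ gives $z\in M$, a contradiction. So $M$ is a module of $G$, and by symmetry of $H$.

Now let $G\cap H$ be connected. We show that each edge $xz$ of $G$ lies in $H$, by induction on the distance from $x$ to $z$ in $G\cap H$. If this distance exceeds one, let $y$ follow $x$ on a shortest path to $z$ in $G\cap H$. If $yz$ is not an edge of $G$, apply $(*)$. Otherwise $yz$ is an edge of $H$ by induction, so $d_H(x,z)\le2$, and (I1) forces $d_H(x,z)=1$. By symmetry, $G=H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tsupport}]
Suppose $H\ne G$ imitates $G$. By Lemma~\ref{Lmodule}, every component of $G\cap H$ is a proper subset of $V$ and a module of both graphs. We derive a contradiction in each case.

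(1) Let $x_0,x_1,x_2,x_3$ be a shortest path in $G$, with $x_0x_1$ in $H$, and let $M$ be the component containing $x_0,x_1$. As $G$ is connected, some vertex outside $M$ is adjacent in $G$ to all of $M$. So any two vertices of $M$ are at distance at most two in $G$, and $x_3\notin M$. Since $x_3$ is not adjacent to $x_0$, it has no neighbor in $M$, and so $x_2\notin M$. But $x_2$ is adjacent to $x_1$ and not to $x_0$, which is impossible for a module.

(2) Let $x$ be any vertex, and $M$ its component. As $H$ is connected, some $z\notin M$ is adjacent in $H$ to all of $M$, and in particular to $x$. The edge $xz$ is not common, so $d_G(x,z)\ne1$. Also $d_G(x,z)\ne2$, by (I1). Hence $G$ has radius at least three.

(3) By (I1), $d_H(x,y)\ne2$. If $d_H(x,y)\ge3$, let $z$ be the vertex at distance two from $x$ on a shortest path from $x$ to $y$ in $H$. Then $d_G(x,z)=2$, so $y$ is equidistant from $x,z$ in $G$. It is not so in $H$, contrary to (I2). Thus $xy$ is a common edge. By case (2), there is a shortest path $x,x_1,x_2,x_3$ in $G$. Then $x,y,x_2,x_3$ is also one, and case (1) applies.

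The first sentence of the theorem follows from (1) if $G$ has diameter at least three, and from (2) otherwise.

It remains to treat the example. Let $P$ and $L$ be the sets of points and lines of the Fano plane. The Heawood graph $G$ joins incident point-line pairs, and its bipartite complement $H$ joins non-incident ones. These graphs are regular of degrees $3$ and $4$, so they are not isomorphic.

Any two points lie on a common line and are both missed by two lines, and dually for any two lines. So in either graph, distinct vertices on the same side are at distance two, and non-adjacent vertices on opposite sides are at distance three. Let $S$ be the $P\times L$ matrix with entry $-1$ at incident pairs and $+1$ elsewhere. Then
\[
\D_G=2J+A,\qquad\D_H=2J-A,\qquad\text{where}\quad A:=\begin{pmatrix}0&S\\S^T&0\end{pmatrix}.
\]
Let $A_I$ be the principal submatrix of $A$ on a nonempty set $I$. By the formula for a rank-one update,
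\begin{equation}\label{Eupdate}
\det(2J\pm A_I)=(\pm1)^{|I|}\big(\det A_I\pm2\cdot\one^T\adj(A_I)\one\big).
\end{equation}
If $\det A_I=0$, the two minors agree up to sign, so they vanish together.

Suppose $\det A_I\ne0$. Then $I$ consists of $l$ points and $l$ lines, for some $1\le l\le7$, and the corresponding submatrix $S'$ of $S$ is invertible. Put $\sigma:=\one^T(S')^{-1}\one$. Then $\one^TA_I^{-1}\one=2\sigma$, so the two minors in \eqref{Eupdate} equal $(1\pm4\sigma)\det A_I$. We claim that $\sigma\ne\pm1/4$, so that neither minor vanishes.

If $l=7$, then $S\one=\one$ and $\sigma=7$. Let $l\le6$. All entries of $S'-J$ are even, so $2^l$ divides the integer
\[
\det(S'-J)=(1-\sigma)\det S'.
\]
If $\sigma=\pm1/4$, then $1-\sigma$ is $3/4$ or $5/4$, and hence $2^{l+2}$ divides $\det S'$. But Hadamard's inequality gives $0<|\det S'|\le l^{l/2}<2^{l+2}$ for $l\le6$, a contradiction. Therefore $p_G$ and $p_H$ have the same support.
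\end{proof}

We close with two questions that the results above leave open. First, a normalized matrix $C$ comes from a metric exactly when $\Gamma(C)\ne\emptyset$. If its entries are at most $1$, this says only that its least entry is $1/2$. In general it can be decided by finitely many linear programs, one for each choice of the maximizing indices in \eqref{EN}, but we do not know a polynomial-time test. Second, Theorem~\ref{Tsupport} exhibits two graphs on the same vertex set with the same blowup delta-matroid. We do not know whether there can be three.

\end{document}
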